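\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Nonexistence of Extremal Unimodular Lattices\\
in All Dimensions $24m+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We prove that, for every $m\ge1$, a unimodular lattice of dimension $24m+1$ has minimum norm at most $2m+1$. This lowers the Rains--Sloane bound on an entire residue class modulo $24$. The proof shows that an extremal lattice would need more short shadow vectors than the bound for spherical few-distance sets permits.

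As a complement, we use harmonic theta series to exclude extremal lattices in dimensions $12\cdot4^k+11$ and $12\cdot4^k+13$, and to lower the bound by two in dimensions $12\cdot2^k+1$, for $k\ge1$. The dimensions $59$ and $61$, treated by Shi, Yang, and Sol\'e, are the first members of these two excluded families. No computer verification is needed.
\end{abstract}

\noindent\textbf{Math. Sc. Cl. (2020):} 11H06, 11F27, 94B65

\section{Introduction}
A Euclidean lattice $L$ is called {\bf unimodular} when it coincides with its dual $L^*$. Its {\bf minimum norm} $\mu(L)$ is the least value of $(x,x)$ on nonzero $x\in L$. We write $M(n)$ for the maximum of $\mu(L)$ over the unimodular lattices of rank $n$.

The general upper bound, due to Rains and Sloane~\cite{RainsSloane}, is
\begin{equation}\label{eq:RS}
M(n)\le B(n):=2\left\lfloor\frac n{24}\right\rfloor+2\qquad(n\ne23),
\end{equation}
and $L$ is {\bf extremal} if $\mu(L)=B(n)$. Gaulter~\cite{Gaulter} showed that an extremal lattice of rank $24m$ must be even. The asymptotic bounds of Mallows, Odlyzko, and Sloane~\cite{MOS} and of Rains~\cite{Rains03} show that \eqref{eq:RS} is not attained once $n$ is sufficiently large.

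In moderate rank, extremal lattices have been excluded one dimension at a time. Conway and Sloane~\cite{CS98} did this in rank $33$, Bachoc, Nebe, and Venkov~\cite{BNV} in ranks $34$ and $35$, and Harada~\cite{Harada} in rank $58$; see also the table of Gaborit~\cite{Gaborit}. Shi, Yang, and Sol\'e~\cite[Theorem~5.1]{SYS} excluded ranks $59$ and $61$. Their proof in rank $61$ combines nineteen computer certificates with the bound for spherical two-distance sets.

Our purpose is to pass from single dimensions to a full arithmetic progression.

\begin{theorem}\label{thm:main}
For every $m\ge1$, there is no extremal unimodular lattice of rank $24m+1$. That is,
\[
M(n)\le B(n)-1\qquad\text{whenever } n\equiv1\pmod{24}.
\]
Moreover, if $m\ge50$, a unimodular lattice of rank $24m+1$ and minimum norm $2m+1$ has more than $60^m$ minimal vectors.
\end{theorem}

To our knowledge, no residue class modulo $24$ was previously known to be free of extremal lattices. Beyond the three smallest ranks, the proof uses inequalities and no divisibility argument. The second assertion shows that extremality fails by an exponentially large amount.

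The proof starts from two linear equations for the numbers of short shadow vectors. Computing the same coefficient from the lattice and from its shadow is the method of \cite{Rains98,RainsSloane,Gaulter}. We combine the two equations so that all shadow vectors of norm above roughly $6m/5$ receive a nonpositive weight. The shorter shadow vectors must then be very numerous. On the other hand, they have few mutual inner products, and the absolute bound of Delsarte, Goethals, and Seidel~\cite{DGS} shows that there are not enough of them. This last step extends the counting arguments used for one distance in \cite{CS98} and for two distances in \cite{SYS}.

The same formalism gives a short arithmetic complement, which contains the nonexistence theorem of \cite{SYS}.

\begin{theorem}\label{thm:sparse}
Let $k\ge1$.
\begin{enumerate}
\item If $n=12\cdot4^k+11$ or $n=12\cdot4^k+13$, then $M(n)\le B(n)-1$.
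\item If $n=12\cdot2^k+1$, then $M(n)\le B(n)-2$.
\end{enumerate}
\end{theorem}

For $k=1$, part (1) concerns ranks $59$ and $61$. The first two cases of part (2) are Borcherds' bound $M(25)\le2$ (see \cite{CS98}) and Harada's bound $M(49)\le4$ \cite{Harada}. The next case is $M(97)\le8$. The proof uses second moments of the shadow, as in \cite{BNV,Harada}, and the cubic identity found in rank $61$ in \cite{SYS}. For binary codes, divisibility conditions excluding infinitely many lengths were given by Han and Lee~\cite{HanLee}.

Section~\ref{sec:prelim} collects the facts on shadows and theta series that we need. Section~\ref{sec:lower} proves the lower bound for short shadow vectors. Section~\ref{sec:main} gives the opposing upper bound and proves Theorem~\ref{thm:main}. Section~\ref{sec:sparse} proves Theorem~\ref{thm:sparse}, and Section~\ref{sec:conclusion} states what remains open. Our general reference for lattices and theta functions is \cite{SPLAG}.

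\section{Preliminaries}
\label{sec:prelim}

From now on, $L$ is a unimodular lattice of odd rank $n$. If $Y$ is a set of vectors, $Y_t$ is its subset of vectors of norm $t$. The coefficient of $x^i$ in a series $f$ is written $[x^i]f$.

\subsection{Shadows and Theta Series}

Since $n$ is odd, the vectors of even norm form a sublattice $\Lambda$ of index two in $L$. The {\bf shadow} is $S=\Lambda^*\setminus L$. The group $\Lambda^*/\Lambda$ is cyclic of order four, and $S$ is the union of its two generating cosets, $S^+$ and $-S^+$. In particular,
\begin{equation}\label{eq:cosets}
u-v\in\Lambda,\qquad u+v\in L\setminus\Lambda\qquad(u,v\in S^+).
\end{equation}
All norms in $S$ lie in $n/4+2\Z$.

Put $q=e^{\pi i\tau}$ and $\Theta_Y=\sum_{y\in Y}q^{(y,y)}$. Let $\theta_2,\theta_3,\theta_4$ be the Jacobi theta functions of $q$, and let $\Delta_8=q\prod_{k\ge1}(1-q^{2k-1})^8(1-q^{4k})^8$. By \cite{CS98,RainsSloane}, there are integers $a_j$ such that
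\begin{equation}\label{eq:theta}
\Theta_L=\sum_{j=0}^{\lfloor n/8\rfloor}a_j\theta_3^{n-8j}\Delta_8^j,
\qquad
\Theta_S=\sum_{j=0}^{\lfloor n/8\rfloor}\frac{(-1)^ja_j}{16^j}\theta_2^{n-8j}\theta_4(q^2)^{8j}.
\end{equation}

We use the following power series in $Q=q^2$:
\begin{gather*}
P=\prod_{k\ge1}(1-Q^k)^{-1},\qquad
\psi=\sum_{k\ge0}Q^{k(k+1)/2}=\frac{P(Q)}{P(Q^2)^2},\qquad
h=Q\prod_{k\ge1}(1+Q^k)^{24},\\
E=\frac{Q}{h}\frac{dh}{dQ}=\frac{\theta_3^4+\theta_4^4}{2}
=1+24\sum_{k\ge1}\Bigl(\sum_{d\mid k,\ d\text{ odd}}d\Bigr)Q^k
=1+24Q+24Q^2+96Q^3+\cdots.
\end{gather*}
All four have nonnegative integer coefficients. Put also $z=\Delta_8/\theta_3^8=q+O(q^2)$. The product formulas for the theta functions give
\begin{equation}\label{eq:products}
\theta_2=2Q^{1/8}\psi,\qquad
z=qP^{-12}\theta_3^{-12},\qquad
h=QP^{12}\psi^{12},\qquad
\frac{\theta_4(q^2)^8}{16\,\theta_2^8}=\frac1{2^{12}h}.
\end{equation}

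\subsection{Two Expressions for $a_j$}

The following lemma is a form of the B\"urmann--Lagrange calculation in \cite{RainsSloane}.

\begin{lemma}\label{lem:aj}
Let $1\le j\le n/8$ and $\nu=n-12j$. Then
\begin{equation}\label{eq:aj-shadow}
\sum_{i\ge0}|S_{n/4-2j-2i}|\cdot[Q^i]\bigl(P^{12j}\psi^{-\nu}E\bigr)=(-1)^j2^\nu a_j.
\end{equation}
If $\mu(L)\ge j$, then, with primes denoting $d/dq$,
\begin{equation}\label{eq:aj-lattice}
a_j-|L_j|=[q^j]\Bigl(P^{12j}\theta_3^{-\nu}\,\frac{qz'}{z}\Bigr)
=-\frac nj\,[q^{j-1}]\bigl(P^{12j}\theta_3^{-\nu-1}\theta_3'\bigr).
\end{equation}
\end{lemma}

\begin{proof}
For $k\ne0$, the series $h^kE=k^{-1}Q\,d(h^k)/dQ$ has constant term $0$, whereas $E$ has constant term $1$. By \eqref{eq:theta} and \eqref{eq:products},
\[
\Theta_S\,(\theta_2/2)^{-n}=\sum_k(-1)^k2^{n-12k}a_kh^{-k}.
\]
Multiply by $h^jE$ and take constant terms. Since
\begin{equation}\label{eq:kernel}
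(\theta_2/2)^{-n}h^j=Q^{j-n/8}P^{12j}\psi^{-\nu},
\end{equation}
this gives \eqref{eq:aj-shadow}.

Next, $\Theta_L\theta_3^{-n}=\sum_ka_kz^k$ and $\Theta_L=1+|L_j|q^j+O(q^{j+1})$. Hence
\[
a_j-|L_j|=\operatorname{Res}_{q=0}\theta_3^{-n}z^{-j-1}\,dz
=\frac1j\operatorname{Res}_{q=0}z^{-j}\,d(\theta_3^{-n}).
\]
Substituting $z^{-j}=q^{-j}P^{12j}\theta_3^{12j}$ gives \eqref{eq:aj-lattice}.
\end{proof}

\section{A Lower Bound for Short Shadow Vectors}
\label{sec:lower}

In this section and the next, $n=24m+1$ with $m\ge1$, and $\mu(L)\ge2m+1$. Put
\[
A=|L_{2m+1}|,\qquad N_i=|S_{2(m-i)+1/4}|\quad(0\le i\le m).
\]
Thus $L$ is extremal exactly when $A=0$. Define $p_i$, $c_i$, and $d_i$ by
\begin{gather*}
P^{24m}=\sum_ip_iQ^i,\\
C:=\frac{P^{24m}E}{\psi}=P^{24m-1}P(Q^2)^2E=\sum_ic_iQ^i,
\qquad hC=\sum_id_iQ^i.
\end{gather*}
These are nonnegative integers. Coefficients with a negative index are zero.

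\subsection{The Two Shell Equations}

Define $b_k$ by
\[
\frac1{\theta_3(-q)}=\prod_{k\ge1}\frac{1+q^k}{1-q^k}=\sum_kb_kq^k,
\]
and put $u_k=kb_{2k}$ and $v_k=[q^{2k}](P^{12}\theta_3^{10}\theta_3')$. All $u_k$ and $v_k$ are nonnegative. We have $(b_2,b_4,b_6,b_8)=(4,14,40,100)$. The even part of $\theta_3^{10}\theta_3'$ and the series $P^{12}$ begin, respectively, with
\[
2+360Q+6920Q^2+40320Q^3+171450Q^4,\qquad
1+12Q+90Q^2+520Q^3+2535Q^4.
\]
This gives the following values.
\[
\begin{array}{c|rrrrr}
k&0&1&2&3&4\\\hline
u_k&0&4&28&120&400\\
v_k&2&384&11420&156800&1470360
\end{array}
\]
For larger $k$ we only need
\begin{equation}\label{eq:u-bound}
u_k\le k\,4^k.
\end{equation}
Indeed, $\log\sum_kb_kq^k=\sum_{k\ge1}\gamma_kq^k/k$, where $\gamma_k=2\sum_{d\mid k,\ k/d\text{ odd}}d$. The first four $\gamma_k$ are $2,4,8,8$, and $\gamma_k\le k(k+1)\le2^k$ for $k\ge5$. Comparison with $(1-2q)^{-1}$ gives $b_k\le2^k$.

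Set $U=\sum_ku_kp_{m-k}$ and $V=\sum_kv_kp_{m-k}$.

\begin{proposition}\label{prop:two}
The shadow of $L$ satisfies
\begin{align}
\sum_iN_ic_i&=\frac{2n}{m}\,U,\label{eq:first}\\
A+2^{11}\sum_iN_id_i&=\frac{n}{2m+1}\,V.\label{eq:second}
\end{align}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:aj} with $j=2m$, so that $\nu=1$. It gives $\sum_iN_ic_i=2a_{2m}$ and
\[
a_{2m}=\frac n{2m}[q^{2m}]\bigl(P^{24m}\,q\,(1/\theta_3)'\bigr)=\frac nm\,U.
\]
Now take $j=2m+1$, so that $\nu=-11$. By \eqref{eq:products}, $P^{24m+12}\psi^{11}E=hC/Q$. The lemma therefore gives $\sum_iN_id_i=-2^{-11}a_{2m+1}$ and $a_{2m+1}=A-nV/(2m+1)$.
\end{proof}

\subsection{Ratios of Coefficients}

For the rest of this section, assume $m\ge4$ and put $\varepsilon=1/m$.

\begin{lemma}\label{lem:p-ratio}
For $1\le i\le m$,
\[
\frac{i}{27.3\,m}\le\frac{p_{i-1}}{p_i}\le\frac{i}{24m}.
\]
\end{lemma}

\begin{proof}
Logarithmic differentiation of $P^{24m}$ gives $ip_i=24m\sum_{k\ge1}\sigma(k)p_{i-k}$, where $\sigma(k)$ is the sum of the divisors of $k$. The term $k=1$ gives the upper bound. That bound implies $p_{i-k}\le24^{1-k}p_{i-1}$ for $k\ge1$. Since $\sigma(k)\le k(k+1)/2$, we obtain
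\[
ip_i\le24m\,(24/23)^3\,p_{i-1}<27.3\,m\,p_{i-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:head}
Let $\lambda=(1-\varepsilon)(3-\varepsilon)/120$. Then $d_i\le\lambda c_i$ for $0\le i<2m/5$.
\end{lemma}

\begin{proof}
Since $d_0=0$, we may assume $1\le i\le(2m-1)/5$. Write $C=EG$, where $G=P^{24m-1}P(Q^2)^2=\sum_ig_iQ^i$. The logarithmic derivative of $G$ with respect to $Q$ has nonnegative coefficients and constant term $24m-1$. Hence $ig_i\ge(24m-1)g_{i-1}$, and so $g_{i-1}\le g_i/60$ throughout our range. It follows that
\[
c_{i-1}\le E(1/60)\,g_{i-1}\le\tfrac{24}{17}\,g_{i-1},
\]
because $E(1/60)=1.407\ldots$. Comparing coefficients of $Q^{i-1}$ in $dC/dQ=G\,dE/dQ+E\,dG/dQ$ now gives
\[
ic_i\ge24g_{i-1}+(24m-1)c_{i-1}\ge(24m+16)c_{i-1}.
\]
Thus, throughout our range,
\[
\frac{c_{i-1}}{c_i}\le\frac{2m-1}{120m+80}\le x:=\frac{1-\varepsilon}{60},
\]
where the second inequality is equivalent to $m\ge4$. As $h$ has nonnegative coefficients, $d_i\le h(x)c_i$.

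The function $h(y)/y$ is convex on $[0,1)$. Its values at $0$ and $1/60$ are $1$ and $1.497\ldots<3/2$. Therefore $h(x)/x\le(3-\varepsilon)/2$, that is, $h(x)\le\lambda$.
\end{proof}

\subsection{Eliminating the Longer Shadow Vectors}

\begin{proposition}\label{prop:lower}
If $m\ge4$, then
\[
A+2^{11}\sum_{i\ge2m/5}N_id_i\ge366\,p_{m-1}.
\]
\end{proposition}

\begin{proof}
Subtract $2^{11}\lambda$ times \eqref{eq:first} from \eqref{eq:second}. By Lemma~\ref{lem:head},
\begin{equation}\label{eq:combined}
A+2^{11}\sum_{i\ge2m/5}N_id_i\ge\frac n{2m+1}\bigl(V-2^{12}\lambda(2+\varepsilon)U\bigr).
\end{equation}
Here $U\ge0$ and
\[
2^{12}\lambda(2+\varepsilon)=\frac{4096}{120}\,(6-5\varepsilon-2\varepsilon^2+\varepsilon^3)\le\omega:=205-170\varepsilon.
\]
We estimate $V-\omega U=\sum_k(v_k-\omega u_k)p_{m-k}$ term by term.

Lemma~\ref{lem:p-ratio} gives $p_m\ge24p_{m-1}$. Together with \eqref{eq:u-bound}, it also gives
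\[
\sum_{k\ge5}u_kp_{m-k}\le4p_{m-1}\sum_{k\ge5}k\,6^{1-k}<0.02\,p_{m-1}.
\]
So the terms with $k\le1$ or $k\ge5$ contribute at least
\[
(48+384-4.02\,\omega)\,p_{m-1}\ge(-393+683\varepsilon)\,p_{m-1}.
\]
The three remaining coefficients are positive:
\[
v_2-\omega u_2=5680+4760\varepsilon,\qquad
v_3-\omega u_3\ge132200,\qquad
v_4-\omega u_4\ge1388360.
\]
To these we apply the lower bound of Lemma~\ref{lem:p-ratio}, in the form
\[
p_{m-k}\ge p_{m-1}\prod_{j=1}^{k-1}\frac{1-j\varepsilon}{27.3}\qquad(k=2,3,4).
\]
Using $0<\varepsilon\le1/4$, we obtain
\begin{align*}
\frac{V-\omega U}{p_{m-1}}
&\ge-393+683\varepsilon+(208+174\varepsilon)(1-\varepsilon)+177(1-\varepsilon)(1-2\varepsilon)\\
&\qquad+68(1-\varepsilon)(1-2\varepsilon)(1-3\varepsilon)\\
&=60-290\varepsilon+928\varepsilon^2-408\varepsilon^3\\
&\ge60-290\varepsilon+826\varepsilon^2
\ge60-\frac{290^2}{4\cdot826}>34.
\end{align*}
Finally, $n/(2m+1)\ge97/9$ and $34\cdot97/9>366$, so the assertion follows from \eqref{eq:combined}.
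\end{proof}

\section{Nonexistence in Dimensions $24m+1$}
\label{sec:main}

We keep the notation of Section~\ref{sec:lower}. Put $\delta=1$ if $A=0$ and $\delta=0$ otherwise. Every vector of odd norm in $L$ then has norm at least $2m+1+2\delta$, and every nonzero vector of even norm has norm at least $2m+2$.

\subsection{Shadow Shells as Few-Distance Sets}

\begin{lemma}\label{lem:few}
Let $s=2m-4i-\delta$.
\begin{enumerate}
\item If $m-i<(m+\delta)/4$, then $N_i=0$.
\item If $s\le0$, then $N_i\le2$.
\item If $s>0$, then $N_i\le2\binom{n+s}{s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=2(m-i)+1/4$ and $X=S^+\cap S_t$, so that $N_i=2|X|$. If $u\in X$, then $2u\in L$ has odd norm $8(m-i)+1\ge2m+1+2\delta$. This proves (1).

Let $u,v\in X$ be distinct. By \eqref{eq:cosets}, the vector $u-v$ has even norm $2\ell\ge2m+2$, and $u+v$ has odd norm $4t-2\ell\ge2m+1+2\delta$. Consequently,
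\[
(u,v)=t-\ell,\qquad \ell\in\Z,\quad m+1\le\ell\le m+s.
\]
If $s\le0$, there is no such $\ell$, and (2) follows.

If $s>0$, we use the usual proof of the absolute bound \cite{DGS}. The polynomial
\[
f_u(x)=\prod_{\ell=m+1}^{m+s}\bigl((u,x)-t+\ell\bigr)
\]
is nonzero at $u$ and vanishes on $X\setminus\{u\}$. Hence the $f_u$, for $u\in X$, are linearly independent. They lie in the space of polynomials of degree at most $s$ in $n$ variables, which has dimension $\binom{n+s}{s}$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $m+\delta\ge5$, then
\[
2^{11}\sum_{i\ge2m/5}N_id_i\le\bigl(30+17000\cdot61^{-\delta}\,(0.91)^m\bigr)\,p_{m-1}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:few}(1), only indices with $i\le3m/4$ and $i\le m-2$ contribute.

\paragraph{The weights.}
The series $hC/Q$ is bounded coefficientwise by $P^{24m}W$, where $W=P(Q^2)^2Eh/Q$ has nonnegative coefficients. For $j\le3m/4$, Lemma~\ref{lem:p-ratio} gives $p_{j-1}\le p_j/32$. Also $W(1/32)<1.01\cdot1.78\cdot2.15<4$. Hence
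\begin{equation}\label{eq:d-bound}
d_i\le4p_{i-1}\le4p_{m-1}\prod_{j=i}^{m-1}\frac j{24m}.
\end{equation}
Comparing $\sum_{j=i}^{m-1}\log(j/m)$ with $\int_i^m\log(y/m)\,dy$ gives
\begin{equation}\label{eq:product}
\prod_{j=i}^{m-1}\frac j{24m}\le(24e)^{i-m}\Bigl(\frac mi\Bigr)^i\qquad(1\le i\le m).
\end{equation}

\paragraph{The range $i\ge m/2$.}
Here $N_i\le2$ by Lemma~\ref{lem:few}(2), and $d_i\le4\cdot24^{i-m}p_{m-1}$ by \eqref{eq:d-bound}. Since $i\le m-2$, these indices contribute at most
\[
2^{14}\sum_{k\ge2}24^{-k}\,p_{m-1}=\frac{16384}{552}\,p_{m-1}<30\,p_{m-1}.
\]

\paragraph{The range $2m/5\le i<m/2$.}
Evaluating $\sum_s\binom{n+s}{s}y^s=(1-y)^{-n-1}$ at $y=1/61$ and using Lemma~\ref{lem:few}(3), we get
\[
N_i\le2\cdot61^{2m-4i-\delta}\Bigl(\frac{61}{60}\Bigr)^{24m+2}.
\]
Since $m/i\le5/2$, the bounds \eqref{eq:d-bound} and \eqref{eq:product} give $d_i\le4(24e)^{-m}(60e)^ip_{m-1}$. The product of these two bounds is a geometric progression in $i$ with ratio $60e/61^4<2\cdot10^{-5}$. Summing over $i\ge2m/5$, we find that this range contributes at most
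\[
\frac{2^{14}(61/60)^2}{1-2\cdot10^{-5}}\;61^{-\delta}\,r^m\,p_{m-1},
\qquad
r=\frac{(61/60)^{24}\,(3660e)^{2/5}}{24e}.
\]
The first factor is less than $17000$. Moreover,
\[
\log r<0.3968+3.6821-4.1780<-0.099,
\]
so $r<0.91$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $L$ is extremal of rank $24m+1$, so that $A=0$ and $\delta=1$.

Since $n$ is odd, \eqref{eq:second} forces $2^{11}\mid V$. For $m=1,2,3$, the vector $(p_0,\ldots,p_m)$ is $(1,24)$, $(1,48,1224)$, and $(1,72,2700,70080)$, respectively. The corresponding values of $V$ are
\[
432=2^4\cdot27,\qquad32300=2^2\cdot8075,\qquad2156000=2^5\cdot67375.
\]
Hence $m\ge4$. Propositions~\ref{prop:lower} and~\ref{prop:upper} then give
\[
366\le30+\frac{17000}{61}<309,
\]
a contradiction. This proves the first assertion.

Now let $m\ge50$ and $\mu(L)=2m+1$, so that $\delta=0$. Since $(0.91)^{50}<0.009$, the same two propositions give $A\ge(366-30-153)\,p_{m-1}=183\,p_{m-1}$. Lemma~\ref{lem:p-ratio} and \eqref{eq:product} with $i=1$ give $p_{m-1}\ge(24e)^{m-1}/m\ge65^{m-1}/m$. As $(65/60)^m>m$ for $m\ge50$, we conclude that $A>60^m$.
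\end{proof}

The theorem also bounds the codes used in \cite{SYS}.

\begin{corollary}
Let $p$ be an odd prime with $p^2\ge2m+2$. Every Euclidean self-dual code $D$ of length $24m+1$ over $\Z/p^2\Z$ has minimum Euclidean weight $d_E(D)\le(2m+1)p^2$.
\end{corollary}

\begin{proof}
Construction~A turns $D$ into a unimodular lattice of rank $24m+1$ with minimum norm $\min\{p^2,d_E(D)/p^2\}$; see \cite[Section~2.2]{SYS}. Apply Theorem~\ref{thm:main}.
\end{proof}

\section{Nonexistence in Dimensions $12J\pm1$}
\label{sec:sparse}

This section depends only on Section~\ref{sec:prelim}.

\subsection{Moments of Degrees Two and Three}

\begin{proposition}\label{prop:eight}
Let $n=12J+\nu$, where $J\ge1$ and $\nu=\pm1$. If $\mu(L)\ge J+1$, then $8\mid a_J$.
\end{proposition}

\begin{proof}
Put $t_i=n/4-2J-2i$ and $X_i=S^+\cap S_{t_i}$, and write $P^{12J}\psi^{-\nu}=\sum_iw_iQ^i$ with $w_i\in\Z$. Since $E\equiv1\pmod8$, equation~\eqref{eq:aj-shadow}, divided by $2$, shows that $2^{\nu-1}a_J$ is an integer and that
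\begin{equation}\label{eq:degree0}
\sum_iw_i|X_i|\equiv(-1)^J2^{\nu-1}a_J\pmod8.
\end{equation}
Below, $\alpha,\beta,\gamma$ lie in $\Lambda$, so their inner products with shadow vectors are integers. Since $\Lambda^*/\Lambda$ is cyclic of order four, the inner product induces a bilinear form of rank $n-1$ on $\Lambda/2\Lambda$.

\paragraph{The second moment.}
Let $H$ be a homogeneous harmonic polynomial of degree two. By results of Pache~\cite{Pache}, stated in this form in \cite[Section~3.1]{Harada}, there are constants $e_j$ such that
\begin{align*}
\sum_{x\in L}H(x)q^{(x,x)}&=(\theta_4^4-\theta_2^4)\sum_{j=0}^{\lfloor n/8\rfloor}e_j\theta_3^{n-8j}\Delta_8^j,\\
\sum_{s\in S}H(s)q^{(s,s)}&=-2E\sum_{j=0}^{\lfloor n/8\rfloor}\frac{(-1)^je_j}{16^j}\theta_2^{n-8j}\theta_4(q^2)^{8j}.
\end{align*}
The hypothesis on $\mu(L)$ gives $e_0=\cdots=e_J=0$. The second series, multiplied by $(\theta_2/2)^{-n}h^J$, is therefore a combination of the $h^kE$ with $k<0$, and its constant term vanishes. Take $H(x)=(x,\alpha)(x,\beta)-(\alpha,\beta)(x,x)/n$. By \eqref{eq:kernel},
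\begin{equation}\label{eq:degree2}
\sum_iw_i\sum_{s\in X_i}(s,\alpha)(s,\beta)=\kappa\cdot(\alpha,\beta),
\qquad \kappa=\frac1n\sum_iw_it_i|X_i|.
\end{equation}
Choosing $(\alpha,\beta)$ odd shows that $\kappa$ is a $2$-adic integer. Since $4t_i\equiv n\pmod8$, equation~\eqref{eq:degree0} gives
\[
4\kappa\equiv(-1)^J2^{\nu-1}a_J\pmod 8.
\]
For $\nu=-1$ this yields $16\mid a_J$. For $\nu=1$ it remains to prove that $\kappa$ is even.

\paragraph{The third moment.}
Let $\nu=1$. We adapt the gluing used for $n=61$ in \cite{SYS}. Choose $k\in\{3,7\}$ with $8\mid n+k$; then $24\mid n+2+3k$. Adjoining a vector $(s;\frac12,\ldots,\frac12)$ with $s\in S^+$ to $\Lambda\perp D_k$ gives an even unimodular lattice $\Gamma$.

Let $H$ be a homogeneous harmonic cubic on $\mathbb R^n$, and put $f=\sum_{s\in S^+}H(s)q^{(s,s)}$. The theta series of $\Gamma$ weighted by the harmonic polynomial $H(x)y_1\cdots y_k$ is a modular form for $\mathrm{SL}_2(\Z)$ of weight $(n+3k)/2+3$. The vectors with $y\in\Z^k$ contribute zero, by the symmetry $y_1\mapsto-y_1$. Put $\eta=Q^{1/24}/P$. By Jacobi's identity
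\[
\sum_{y\in1/2+\Z}(-1)^{y-1/2}\,y\,q^{y^2}=\eta^3,
\]
each of the two remaining glue classes contributes $f\eta^{3k}/2$. Dividing by $\eta^{n+2+3k}$, we see that $f/\eta^{n+2}$ is a weakly holomorphic modular form of weight $2$ for $\mathrm{SL}_2(\Z)$. Its constant term vanishes by the residue theorem. With $P^{n+2}=\sum_i\tilde w_iQ^i$, this says
\[
\sum_i\tilde w_i\sum_{s\in X_i}H(s)=0.
\]
Apply this to
\[
H(x)=(x,\alpha)(x,\beta)(x,\gamma)-\frac{(x,x)}{n+2}
\bigl((\alpha,\beta)(x,\gamma)+(\alpha,\gamma)(x,\beta)+(\beta,\gamma)(x,\alpha)\bigr).
\]
We obtain a linear form $\rho\colon\Lambda\to\mathbb Q$ such that
\begin{equation}\label{eq:degree3}
\sum_i\tilde w_i\sum_{s\in X_i}(s,\alpha)(s,\beta)(s,\gamma)
=(\alpha,\beta)\rho(\gamma)+(\alpha,\gamma)\rho(\beta)+(\beta,\gamma)\rho(\alpha).
\end{equation}

\paragraph{Comparison modulo two.}
We claim that the values of $\rho$ are $2$-adic integers. If $\rho\ne0$, choose $\gamma$ so that $\rho(\gamma)$ has the least $2$-adic valuation. On the orthogonal complement of $\gamma$ in $\Lambda/2\Lambda$, the form has rank at least $n-3>0$. So we can take $(\alpha,\beta)$ odd with $(\alpha,\gamma)$ and $(\beta,\gamma)$ even. The right side of \eqref{eq:degree3} then has the same valuation as $\rho(\gamma)$, while the left side is an integer. This proves the claim.

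Now take $(\alpha,\beta)$ odd and $\gamma=\alpha$. The right side of \eqref{eq:degree3} becomes $2(\alpha,\beta)\rho(\alpha)+(\alpha,\alpha)\rho(\beta)$, which is even. Jacobi's identity gives $P^3\equiv\psi^{-1}\pmod2$, so $\tilde w_i\equiv w_i\pmod2$. Since $(s,\alpha)^2\equiv(s,\alpha)\pmod 2$, equation~\eqref{eq:degree2} shows that the left side of \eqref{eq:degree3} is congruent to $\kappa$ modulo $2$. Hence $\kappa$ is even.
\end{proof}

\subsection{The Coefficient $a_J$ Modulo Eight}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Write $n=12J+\nu$. In part (1), $J=4^k+1$, $\nu=\pm1$, and $B(n)=J+1$. In part (2), $J=2^k$, $\nu=1$, and $B(n)=J+2$. In both cases we must exclude $\mu(L)\ge J+1$. Assume this inequality. By Proposition~\ref{prop:eight}, it suffices to show that $8\nmid a_J$.

The formula for $z$ in \eqref{eq:products} gives $qz'/z\equiv1\pmod8$, because $P$ is a series in $q^2$ and $\theta_3'$ has even coefficients. Thus \eqref{eq:aj-lattice} gives
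\[
a_J\equiv[q^J]\bigl(P^{12J}\theta_3^{-\nu}\bigr)\pmod8.
\]
We use two further congruences. First,
\[
\theta_3^{-1}\equiv1-2\sum_{\ell\ge1}q^{\ell^2}+4\sum_{\ell\ge1}q^{2\ell^2}\pmod8.
\]
Second, if $K\ge2$ is a power of $2$, then $P^{12K}\equiv1+O(q^{K+2})\pmod8$. Indeed, $[y^i](1-y)^{-12K}=\frac{12K}{i}\binom{12K+i-1}{i-1}$ is divisible by $8$ for $1\le i\le K/2$.

In part (2), it follows that $a_J\equiv[q^J]\theta_3^{-1}\pmod 8$. Since $2^k$ is either a square or twice a square, $a_J$ is congruent to $6$ or $4$ modulo $8$.

In part (1), we get $a_J\equiv[q^J](P^{12}\theta_3^{-\nu})\pmod8$. Modulo $8$, the odd part of $\theta_3^{-\nu}$ is $-2\nu q\,\psi(Q^4)$. From $P^3\equiv\psi^{-1}\pmod2$ we get $P^{12}\equiv\psi(Q^2)^{-2}\pmod4$. The product formulas give $\psi(Q^2)^2=\theta_3(q^4)\,\psi(Q^4)$. Therefore
\[
a_J\equiv-2\nu\,[q^{4^k}]\,\theta_3(q^4)^{-1}\equiv4\pmod8,
\]
because $4^{k-1}$ is a square.
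\end{proof}

\begin{example}
If $\mu(L)\ge6$, then $a_5=-44604$ for $n=59$ and $a_5=-65148$ for $n=61$. Both numbers are congruent to $4$ modulo $8$. In contrast, the extremal lattice of rank $37$ found by Kubischta~\cite{Kubischta} has $a_3=-1184$, a multiple of $8$, as Proposition~\ref{prop:eight} requires.
\end{example}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the Rains--Sloane bound is never attained in rank $24m+1$. Together with Gaulter's theorem, this means that no odd extremal lattice has rank congruent to $0$ or $1$ modulo $24$. We have also placed ranks $59$ and $61$ in two infinite families that can be excluded by hand. These are upper bounds; they do not determine a new exact value of $M(n)$, and they do not decide ranks such as $62$ and $63$ from the open problem in \cite{SYS}.

It is natural to ask whether extremal lattices fail to exist in every rank $24m+r$ with $1\le r\le7$. We have proved this only for $r=1$. For $r=2$, a heuristic saddle-point estimate suggests that the analogues of \eqref{eq:first} and \eqref{eq:second} can be satisfied by about $e^{0.125n}$ shadow vectors of norm close to $0.79\,\mu(L)$. The Kabatiansky--Levenshtein bound allows about $e^{0.159n}$ such vectors. An extension of our method would therefore need a substantially better bound for the shells of a shadow.

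\end{document}
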